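\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{High-Order Exceptional Points and Optimal Peak Splitting\\ in Thermal Atomic Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exceptional points (EPs) have been observed in thermal atomic ensembles, where a magnetic perturbation $\epsilon$ splits the optical polarization rotation peak as $\epsilon^{1/2}$. However, higher EP orders are vulnerable to quantum jumps, and a square-root doublet quickly becomes too shallow to resolve. Here we show theoretically that the ground state of an alkali atom with nuclear spin $I$ supports an EP of order $n=4I+1$ which is unaffected by quantum jumps. In the same system the rotation peak can be made to split as $\epsilon^{1/(2n-2)}$, which is $\epsilon^{1/12}$ for $^{87}$Rb and $\epsilon^{1/28}$ for $^{133}$Cs. We prove that the required drive amplitudes exist for any decay rates in which the probed level decays most slowly, and give them in closed form for a single lossy level. The doublet also becomes deeper, so that the weakest perturbation producing a resolved splitting at noise level $\sigma$ falls from order $\sigma^{1/2}$ to order $\sigma^{(n-1)/n}$. Furthermore, we prove that no linear sensor with $n$ modes can improve either the splitting exponent or the threshold exponent.
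\end{abstract}

\maketitle

Non-Hermitian systems can possess exceptional points (EPs), at which several eigenvalues merge together with their eigenstates \cite{Ashida,Miri}. Near an EP of order $n$, a perturbation $\epsilon$ can move the eigenvalues by an amount proportional to $\epsilon^{1/n}$. This sublinear response has been explored for sensing in microcavities \cite{Wiersig,Chen,Hodaei}, circuits \cite{Xiao,Kononchuk} and cold Rydberg gases \cite{Rydberg}. Liang, Tang, Xu and Liu \cite{Liang} brought it to radio-frequency (RF) magnetometry with thermal atoms. They observed a second-order EP in rubidium vapor and found a square-root splitting of the optical polarization rotation (OPR) peak, with a tenfold enhancement of the response. To our knowledge, the highest order proposed since then for a thermal vapor is four, using four dissipatively coupled optical channels \cite{Luo}.

However, two obstacles stand in the way of higher orders. First, optical pumping returns the atoms to the ground state. Kopciuch and Miranowicz \cite{Kopciuch} showed that these quantum jumps can shift the EPs of the model of Ref.~\cite{Liang}, lower their order or remove them. Second, a spectrum displays peaks, whose splitting differs from that of the eigenvalues \cite{Geng}. Fourth-root resonance shifts have been predicted in an active circuit with a sixth-order EP \cite{Xiao}, but the peak degeneracies used in Refs.~\cite{Kononchuk,Liang,Tang}, and classified for two modes by Carney \textit{et al.} \cite{Carney}, give a square-root splitting. It is therefore important to know how fast a peak can split, whether atoms can reach that limit, and whether the resulting doublet is visible in noise.

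Here we answer these questions by using all the ground sublevels of an alkali atom. We obtain an EP of order $n=4I+1$ in the full master equation, where $I$ is the nuclear spin. Our main result is that the same system has an OPR peak degeneracy (OPR-PD) with splitting $\propto\epsilon^{1/(2n-2)}$. For $n>2$ this is a steeper response than any eigenvalue of an $n$-mode system can have. Moreover, the dip between the two peaks grows as $\epsilon^{n/(n-1)}$, compared with $\epsilon^{2}$ for a square-root doublet. Both exponents are optimal. All results are analytical, and their proofs are given in the Supplemental Material \cite{supp}.

Our model is an alkali atom with ground hyperfine levels $F=I+1/2$ and $F-1$. A bias field along $z$ is strong enough for the nonlinear Zeeman effect to resolve the individual transitions, as in Ref.~\cite{Julsgaard}. We label the sublevels as
\begin{equation}
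|k\rangle=\begin{cases}|F,\,F-k\rangle, & 0\le k\le 2F,\\ |F-1,\,k-3F\rangle, & 2F<k\le 4F-1.\end{cases}
\label{levels}
\end{equation}
For any $2\le n\le 4F-1=4I+1$, resonant magnetic fields couple $|k\rangle\Leftrightarrow|k+1\rangle$ with independently adjustable rates $J_k>0$, where $k=1,\dots,n-1$. These fields are RF tones, except for a microwave tone at $k=2F$. The stretched state $|0\rangle$ is not driven, and it is dark to a $\sigma^+$ pump laser on the D1 line. In the rotating-wave approximation, with the excited states eliminated, the master equation is
\begin{align}
\dot\rho={}&-i[H,\rho]+\sum_\mu\Big(L_\mu\rho L_\mu^\dagger-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Big)\nonumber\\
&+\gamma_0(\rho_{\rm th}\,{\rm Tr}\rho-\rho).
\label{master}
\end{align}
Here $H=\sum_{k}J_k(|k\rangle\langle k+1|+{\rm H.c.})$, and $\gamma_0$ is the rate of relaxation to the unpolarized state $\rho_{\rm th}$. The optical jump operators satisfy $L_\mu|0\rangle=0$, and their branching ratios are arbitrary.

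Because $|0\rangle$ is dark, the jump terms vanish on the coherences $|\psi\rangle\langle0|$, where $|\psi\rangle$ is any combination of $|1\rangle,\dots,|n\rangle$. These coherences obey $i\dot\psi=H_{\rm NH}\psi$ exactly, with
\begin{equation}
H_{\rm NH}=\begin{pmatrix}
-i\gamma_1&J_1&&\\
J_1&-i\gamma_2&\ddots&\\
&\ddots&\ddots&J_{n-1}\\
&&J_{n-1}&-i\gamma_n
\end{pmatrix},
\label{HNH}
\end{equation}
where $\gamma_k$ is the sum of $\gamma_0$ and the optical damping of $|k\rangle$. An EP of $H_{\rm NH}$ is thus an EP of the full dynamics, without postselection. The idea of avoiding jumps by means of a reference level comes from non-Hermitian absorption spectroscopy \cite{LiXu}, which has been used to measure a third-order EP in a trapped ion \cite{Ion}.

The $\sigma^+$ pump gives $\gamma_k=\gamma_0+kR$ in the upper hyperfine level, where $R$ is proportional to the laser power. A linearly polarized repumping laser extends this law to all $k\le4I+1$ \cite{supp}. We then choose
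\begin{equation}
J_k=\frac R2\sqrt{k(n-k)},
\label{JEP}
\end{equation}
which makes $H_{\rm NH}$ a passive version of the spin model of Refs.~\cite{Znojil,Graefe}. It has an EP of order $n$ at $E=-i\bar\gamma$, with $\bar\gamma=\gamma_0+(n+1)R/2$. As in Ref.~\cite{Liang}, the signal is a change of RF amplitude. A weak field in phase with the first tone gives $J_1\to J_1+\epsilon$, and all $n$ eigenvalues move by
\begin{equation}
|E+i\bar\gamma|\simeq\frac R2\left[4\sqrt{n-1}\,(n-1)!\,\frac{|\epsilon|}{R}\right]^{1/n}.
\label{EPresp}
\end{equation}
It matters that the signal acts on one resolved transition, since a common change of all $J_k$ would give only a square root.

The coherences can be read out through the OPR of a weak, far-detuned probe beam along $x$. After pumping, a pulse rotates the atoms on $|0\rangle\Leftrightarrow|1\rangle$ and the tones $J_k$ are switched on. The signals for two opposite pulse phases are subtracted. Even for incomplete polarization, the Fourier transform of this difference at detuning $\delta$ is proportional to $\chi(-i\delta)$, where \cite{supp}
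\begin{equation}
\chi(s)=\frac{P_2(s)}{P_1(s)},\qquad P_k=(s+\gamma_k)P_{k+1}+J_k^2P_{k+2},
\label{chi}
\end{equation}
with $P_{n+1}=1$ and $P_n=s+\gamma_n$. The real and imaginary parts are the absorptive and dispersive signals. Following Ref.~\cite{Liang}, we use the magnitude $S(\delta)=|\chi(-i\delta)|$.

A peak splits most readily when its top is flat. We prove that, \textit{for arbitrary decay rates $\gamma_k\ge0$ with $\gamma_n>0$, there exist couplings $J_1,\dots,J_{n-1}>0$ and a constant $c>0$ such that}
\begin{equation}
\frac1{S(\delta)^2}=c^2+\frac{\delta^{2n}}{|P_2(-i\delta)|^2}.
\label{flat}
\end{equation}
The first $2n-1$ derivatives of $S$ then vanish at its maximum. We call this working point, which in general differs from the EP, the high-order OPR-PD. Maximal flatness is Butterworth's design principle for filters \cite{Butterworth,Matthaei}. In the atomic problem, however, the loss of every level is imposed by the light, and only the couplings can be adjusted. Equation~(\ref{flat}) shows that they always suffice.

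Suppose in addition that $\gamma_1$ is the smallest of the $\gamma_k$, which holds for $\sigma^+$ pumping with or without the repumping laser. For small $\epsilon$, the maxima of $S$ near the line center lie at
\begin{equation}
f_\pm\simeq\begin{cases}0&\mbox{if}\quad\epsilon\le0,\\[2pt]
\pm\left(2\beta P_1(0)^2\,\epsilon/n\right)^{1/(2n-2)}&\mbox{if}\quad\epsilon>0.\end{cases}
\label{split}
\end{equation}
Here $\beta=\alpha(2-\gamma_1\alpha)/(cJ_1)$ and $\alpha=-\chi'(0)/\chi(0)$, with all constants evaluated at $\epsilon=0$. We prove that $\beta$ is strictly positive \cite{supp}. For $\epsilon>0$, the contrast of the doublet is
\begin{equation}
D\equiv\ln\frac{S(f_\pm)}{S(0)}\simeq\frac{n-1}{n}\,\beta\epsilon f_\pm^2\ \propto\ \epsilon^{n/(n-1)}.
\label{contrast}
\end{equation}
Both formulas have relative corrections $O(\epsilon^{1/(n-1)})$. The case $n=2$ gives the square-root law. In $^{87}$Rb, three RF tones already give a sixth root, and the complete chain gives a twelfth root. Table~\ref{tab} compares these results with earlier work.

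\begin{table}[tb]
\caption{EP order, exponents of $\epsilon$ in the eigenvalue and peak splittings, and exponent of the noise $\sigma$ in the resolution threshold. The threshold in the first row is our result for a peak with a quartic top. The last three rows are the present predictions.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
System&Order&Eigenvalue&Peak&Threshold\\ \hline
Experiment \cite{Liang}&2&1/2&1/2&1/2\\
Proposal \cite{Luo}&4&1/4&--&--\\
$^{87}$Rb&7&1/7&1/12&6/7\\
$^{85}$Rb&11&1/11&1/20&10/11\\
$^{133}$Cs&15&1/15&1/28&14/15
\end{tabular}
\end{ruledtabular}
\end{table}

The working point takes a closed form when only the last level is lossy, with $\gamma_n=\Gamma$. Setting $\theta=\pi/(4n)$ and $r=2\Gamma\sin\theta$, we have
\begin{equation}
J_k=\frac{r}{2\sqrt{\cos[(2k-1)\theta]\cos[(2k+1)\theta]}},
\label{Jflat}
\end{equation}
which describes one half of a Butterworth ladder of order $2n$. In terms of $u=4\epsilon/(nJ_1)$, the response becomes
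\begin{equation}
f_\pm\simeq\pm r\,u^{1/(2n-2)},\qquad D\simeq(n-1)\,u^{n/(n-1)}.
\label{closed}
\end{equation}
This case is realized for $n=2F+1$ and $\gamma_0\ll\Gamma$ by illuminating only the lower hyperfine level during the readout. A small nonzero $\gamma_0$ is compensated exactly by relative changes $O(\gamma_0/\Gamma)$ of the couplings. For $^{87}$Rb we have $n=5$, $\Gamma\approx3.196\,r$ and $(J_1,\dots,J_4)\approx(0.533,\,0.630,\,0.882,\,1.876)\,r$. The scale $r$, and with it the working field, is set by the laser power.

A larger splitting is useful only if it can be seen. Let $\ln S$ be recorded near the line center with an error of at most $\sigma$. If $D>4\sigma$, no single-peaked line can explain the record. If $D\le2\sigma$, the error can hide the doublet completely \cite{supp}. By Eq.~(\ref{contrast}), the threshold for a resolved splitting and the enhancement at that threshold scale as
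\begin{equation}
\epsilon_{\min}\propto\sigma^{\frac{n-1}{n}},\qquad
\frac{\partial(f_+-f_-)}{\partial\epsilon}\bigg|_{\epsilon_{\min}}\propto\sigma^{-\frac{2n-3}{2n}}.
\label{threshold}
\end{equation}
For a square-root doublet these laws are $\sigma^{1/2}$ and $\sigma^{-1/4}$. Raising the order therefore improves both quantities.

As an example, we evaluate the leading-order Eq.~(\ref{closed}) at $D=4\sigma$ with $\sigma=10^{-4}$. We keep $r$ fixed, so that the peak height $2\cos\theta/r$ is nearly independent of $n$. For $n=2$ the threshold is $8.4\times10^{-3}r$ and the enhancement is about 17. For the $^{87}$Rb chain with $n=5$ they are $4.2\times10^{-4}r$ and about 240. The resolved perturbation is 20 times smaller, and the enhancement rises from one to more than two orders of magnitude.

These exponents cannot be improved with the same number of modes. Consider any stable linear sensor with $n$ modes and arbitrary couplings, inputs and outputs, all depending smoothly on $\epsilon$. We prove that \textit{whenever a peak of its response magnitude splits, the separation is $O(|\epsilon|^{1/(2n-2)})$ and the contrast is $O(|\epsilon|^{n/(n-1)})$} \cite{supp}. Its resolution threshold is thus at least of order $\sigma^{(n-1)/n}$. The atomic chain attains these bounds without gain or nonreciprocity.

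We stress that Eq.~(\ref{threshold}) concerns the readout by peak splitting. The spectrum itself is smooth in $\epsilon$, so no analysis can detect perturbations below order $\sigma$, and a fit to a calibrated line shape reaches that order for every $n$. The high-order OPR-PD brings the splitting readout close to this linear scaling. It does not evade the known precision limits of non-Hermitian sensors \cite{Langbein,Lau,Rotter}.

The cost is accurate control. The doublet keeps its form when errors in the couplings and decay rates are small compared with $\epsilon$, and errors in the tone frequencies are small compared with $\epsilon f_+/J_1$ \cite{supp}. For $^{87}$Rb at 30 G, the RF transitions are more than 40 kHz apart, which allows $r/2\pi\sim1$ kHz. The example above then needs sub-hertz control of the resonances, including compensation of light shifts and off-resonant RF shifts. Spin exchange, field gradients and off-resonant scattering from $|0\rangle$ are not included in Eq.~(\ref{master}) and must be kept small.

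In summary, we have shown that a thermal alkali ensemble supports an EP of order $n=4I+1$ in the presence of quantum jumps, with an $n$th-root response to an RF magnetic field. We have also proved that its OPR peak can be tuned to split as $\epsilon^{1/(2n-2)}$, with a resolution threshold of order $\sigma^{(n-1)/n}$, and that both exponents are the best possible for $n$ modes. Since the construction needs only tunable nearest-neighbor couplings, it also applies to chains of optical, mechanical or electronic resonators with fixed losses.

\begin{thebibliography}{99}
\bibitem{Ashida} Y. Ashida, Z. Gong, and M. Ueda, Adv. Phys. \textbf{69}, 249 (2020).
\bibitem{Miri} M.-A. Miri and A. Al\`u, Science \textbf{363}, eaar7709 (2019).
\bibitem{Wiersig} J. Wiersig, Phys. Rev. Lett. \textbf{112}, 203901 (2014).
\bibitem{Chen} W. Chen \textit{et al.}, Nature \textbf{548}, 192 (2017).
\bibitem{Hodaei} H. Hodaei \textit{et al.}, Nature \textbf{548}, 187 (2017).
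\bibitem{Xiao} Z. Xiao, H. Li, T. Kottos, and A. Al\`u, Phys. Rev. Lett. \textbf{123}, 213901 (2019).
\bibitem{Kononchuk} R. Kononchuk, J. Cai, F. Ellis, R. Thevamaran, and T. Kottos, Nature \textbf{607}, 697 (2022).
\bibitem{Rydberg} J. Zhang \textit{et al.}, arXiv:2611.14893.
\bibitem{Liang} C. Liang, Y. Tang, A.-N. Xu, and Y.-C. Liu, Phys. Rev. Lett. \textbf{130}, 263601 (2023).
\bibitem{Luo} Y. Zhang, J. Li, and Z. Luo, arXiv:2606.10865.
\bibitem{Kopciuch} M. Kopciuch and A. Miranowicz, arXiv:2506.02902.
\bibitem{Geng} Q. Geng and K.-D. Zhu, Photon. Res. \textbf{9}, 1645 (2021).
\bibitem{Tang} J.-S. Tang \textit{et al.}, arXiv:2601.17266.
\bibitem{Carney} A. S. Carney, J. S. Salcedo-Gallo, S. K. Bedkihal, and M. Fitzpatrick, arXiv:2506.09141.
\bibitem{supp} See the Supplemental Material below.
\bibitem{Julsgaard} B. Julsgaard, J. Sherson, J. L. S{\o}rensen, and E. S. Polzik, J. Opt. B \textbf{6}, 5 (2004).
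\bibitem{LiXu} K. Li and Y. Xu, Phys. Rev. Lett. \textbf{129}, 093001 (2022).
\bibitem{Ion} Y.-Y. Chen \textit{et al.}, arXiv:2412.05870.
\bibitem{Znojil} M. Znojil, J. Phys. A \textbf{40}, 4863 (2007).
\bibitem{Graefe} E. M. Graefe, U. G\"unther, H. J. Korsch, and A. E. Niederle, J. Phys. A \textbf{41}, 255206 (2008).
\bibitem{Butterworth} S. Butterworth, Exp. Wireless Wireless Eng. \textbf{7}, 536 (1930).
\bibitem{Matthaei} G. L. Matthaei, L. Young, and E. M. T. Jones, \textit{Microwave Filters, Impedance-Matching Networks, and Coupling Structures} (McGraw-Hill, New York, 1964), Chap.~4.
\bibitem{Langbein} W. Langbein, Phys. Rev. A \textbf{98}, 023805 (2018).
\bibitem{Lau} H.-K. Lau and A. A. Clerk, Nat. Commun. \textbf{9}, 4320 (2018).
\bibitem{Rotter} J. Wiersig and S. Rotter, arXiv:2603.10614.
\bibitem{Happer} W. Happer, Rev. Mod. Phys. \textbf{44}, 169 (1972).
\bibitem{Bode} H. W. Bode, \textit{Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945).
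\bibitem{Deimling} K. Deimling, \textit{Nonlinear Functional Analysis} (Springer, Berlin, 1985), Chap.~1.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{I. Effective non-Hermitian Hamiltonian and OPR signal}

\textit{Decay rates.} Let the two excited hyperfine levels of the D1 line be driven with equal spectral weight. The absorption operator is then proportional to $1/2-S_z$ for $\sigma^+$ light, where $S_z$ is the electron spin, and to the identity for linearly polarized light \cite{Happer}. Its elements between the two ground hyperfine levels oscillate at the hyperfine frequency and are dropped. Thus $\sum_\mu L_\mu^\dagger L_\mu$ is diagonal, and we write its entries as $2(\gamma_k-\gamma_0)$. Light shifts are also diagonal and are included in the level energies.

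When the Zeeman energy is small compared with the hyperfine splitting, $\langle S_z\rangle=m/(2F)$ in the upper level and $-m/(2F)$ in the lower one. The $\sigma^+$ damping is therefore $R(F-m)=kR$ for $k\le2F$, and $R(F+m)=(k-2F)R$ for $k>2F$. Linearly polarized light resonant only with the lower level adds a constant to the second expression. Setting that constant to $2FR$ gives $\gamma_k=\gamma_0+kR$ throughout. In either case $\gamma_1=\min_{k\ge1}\gamma_k$.

\textit{Absence of jump terms.} Let $X=|\psi\rangle\langle0|$ with $|\psi\rangle\in{\rm span}\{|1\rangle,\dots,|n\rangle\}$. Since $L_\mu|0\rangle=H|0\rangle=0$, we have
\[
L_\mu XL_\mu^\dagger=0,\qquad XL_\mu^\dagger L_\mu=0,\qquad XH=0,\qquad{\rm Tr}X=0.
\]
Equation~(\ref{master}) reduces to $\dot X=-iH_{\rm NH}X$. This remains true if the $L_\mu$ acquire time-dependent phases in the rotating frame.

\textit{Signal.} With the tones off, pumping prepares a diagonal state with populations $p_k$, where $p_0>p_1$. The pulses $\exp[\pm\frac\varphi2(|1\rangle\langle0|-|0\rangle\langle1|)]$ produce two states whose difference is
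\[
(p_0-p_1)\sin\varphi\,\big(|1\rangle\langle0|+|0\rangle\langle1|\big).
\]
By linearity, this difference evolves within the coherences $|k\rangle\langle0|$ and their adjoints. The probe rotation measures $F_x$, and $\langle0|F_x|k\rangle$ is nonzero only for $k=1$. The demodulated difference signal is hence proportional to $\langle1|e^{-Mt}|1\rangle$, where $M=iH_{\rm NH}={\rm diag}(\gamma_k)+iH$. Its Laplace transform is
\begin{equation}
\chi(s)=\langle1|(s+M)^{-1}|1\rangle .
\end{equation}
Let $P_k$ be the determinant of the block of $s+M$ with indices $k,\dots,n$. Cramer's rule and expansion along the first row give Eq.~(\ref{chi}). Each $P_k$ is real and monic, with degree $n-k+1$.

\textit{Stability.} Assume $\gamma_k\ge0$, $\gamma_n>0$ and $J_k>0$. An eigenvector $x$ of $M$ has $x_n\ne0$, since otherwise the three-term recursion forces $x=0$. Its eigenvalue has real part $\sum_k\gamma_k|x_k|^2/\|x\|^2>0$. All zeros of $P_1$ therefore lie in ${\rm Re}\,s<0$. The same argument applies to $P_2$. In particular, $P_1(0)>0$ and $P_2(0)>0$.

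\section*{II. Response at the exceptional point}

Let $\bm\ell$ be a spin $(n-1)/2$ with $\ell_z|k\rangle=[k-(n+1)/2]|k\rangle$. For $\gamma_k=\gamma_0+kR$ and the couplings (\ref{JEP}),
\[
M=\bar\gamma+R(\ell_z+i\ell_x).
\]
The operator $\ell_z+i\ell_x$ is the raising operator along $y$. Hence $M$ is similar to a single Jordan block \cite{Graefe}, and $P_1=(s+\bar\gamma)^n$.

Represent $|1\rangle$ as a product of $n-1$ spins $1/2$ pointing down. For each of them $(\sigma_z+i\sigma_x)^2=0$, so
\begin{equation}
\langle1|e^{-Mt}|1\rangle=e^{-\bar\gamma t}\,(1+Rt/2)^{n-1}.
\end{equation}
The highest pole of the Laplace transform gives $P_2(-\bar\gamma)=(n-1)!\,(R/2)^{n-1}$. We now use $P_1(-\bar\gamma)=0$ in Eq.~(\ref{chi}), with $\bar\gamma-\gamma_1=(n-1)R/2$ and $J_1^2=(n-1)R^2/4$. This yields $P_3(-\bar\gamma)=(n-1)!\,(R/2)^{n-2}$.

After $J_1\to J_1+\epsilon$, the characteristic equation for $s=-iE$ is exactly
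\begin{equation}
(s+\bar\gamma)^n=-(2J_1\epsilon+\epsilon^2)P_3(s).
\end{equation}
All its roots tend to $-\bar\gamma$ as $\epsilon\to0$, and $P_3(-\bar\gamma)\ne0$. Taking absolute values gives Eq.~(\ref{EPresp}).

\section*{III. Existence of the high-order peak degeneracy}

Write $b_k=J_k^2$ and $\tilde p(s)=p(-s)$. Equation~(\ref{flat}) is equivalent to the polynomial identity
\begin{equation}
P_1\tilde P_1-c^2P_2\tilde P_2=(-s^2)^n.
\label{Sflat}
\end{equation}
If $\lambda_j$ are the eigenvalues of $M$, then $P_1\tilde P_1=\prod_j(\lambda_j^2-s^2)$. Comparing coefficients of $(-s^2)^{n-1}$ shows that $c^2$ must equal
\begin{equation}
C(b)={\rm Tr}M^2=\sum_{k=1}^n\gamma_k^2-2\sum_{k=1}^{n-1}b_k .
\end{equation}
The polynomial $P_1\tilde P_1-C(b)P_2\tilde P_2-(-s^2)^n$ is even and has degree at most $2n-4$. Let $\Phi_\gamma(b)\in\mathbb R^{n-1}$ be the vector of its coefficients. We must find a zero of $\Phi_\gamma$ in the open simplex
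\[
U_\gamma=\{b:\ b_k>0\ \mbox{for all }k,\ \ C(b)>0\}.
\]
We first treat $\gamma=(0,\dots,0,\Gamma)$, and then deform the decay rates.

\subsection*{A. Solution for a single lossy level}

This step is classical network synthesis; loads with flat impedance magnitude are familiar from amplifier design \cite{Bode}. We use the following result \cite{Matthaei}. Place a ladder of $N$ alternating series inductors and shunt capacitors between two unit resistances, and give its elements the values $(2/r)\sin[(2j-1)\pi/(2N)]$, $j=1,\dots,N$. It then reflects the fraction $\delta^{2N}/(r^{2N}+\delta^{2N})$ of the incident power at frequency $\delta$.

Take $N=2n$ and cut the ladder in the middle. Counted from the cut, both halves have the element values $g_k=(2/r)\cos[(2k-1)\theta]$, with inductors and capacitors interchanged. Their impedances are therefore $z$ and $1/z$, where $z=z_1$ and
\begin{equation}
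z_k=g_ks+1/z_{k+1},\qquad z_{n+1}=1.
\label{Sz}
\end{equation}
The ladder is lossless, so the reflected fraction can be evaluated at the cut. It equals
\[
\left|\frac{z-1/z^*}{z+1/z}\right|^2=\frac{(|z|^2-1)^2}{|z^2+1|^2}.
\]
Since this is $O(\delta^{4n})$ and $z(0)=1$, we have $|z(-i\delta)|^2-1=O(\delta^{2n})$.

Comparison of Eqs.~(\ref{Sz}) and (\ref{chi}) shows that $P_1/P_2=cz$ for
\begin{equation}
b_k=\frac1{g_kg_{k+1}},\qquad\Gamma=\frac1{g_n}=\frac r{2\sin\theta},\qquad c=\frac1{g_1}=\frac r{2\cos\theta}.
\label{Sb}
\end{equation}
These are the couplings (\ref{Jflat}). The left side of Eq.~(\ref{Sflat}) now vanishes to order $2n$ at $s=0$, and its leading term is $(-s^2)^n$. It therefore equals $(-s^2)^n$, and we have a zero of $\Phi_\gamma$ in $U_\gamma$.

\subsection*{B. Uniqueness and nondegeneracy for a single lossy level}

Set $W_k=P_k\tilde P_{k+1}+\tilde P_kP_{k+1}$. The recursion gives $W_k=b_kW_{k+1}$ for $k<n$, and $W_n=2\Gamma$. Thus $W_1=2K$, with $K=\Gamma b_1\cdots b_{n-1}$. For $b\in U_\gamma$, put $c=\sqrt{C(b)}$ and $Q=P_1+icP_2$. Equation~(\ref{Sflat}) becomes
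\begin{equation}
Q\tilde Q=(-s^2)^n+2icK.
\label{SQ}
\end{equation}

Since $Q=\det(s+M+ic|1\rangle\langle1|)$ and the Hermitian part of $M+ic|1\rangle\langle1|$ is positive semidefinite, the zeros of $Q$ have ${\rm Re}\,s\le0$. The right side of Eq.~(\ref{SQ}) has $2n$ simple zeros. They occur in pairs $\pm s$, and none is purely imaginary because $cK>0$. So the zeros of $Q$ are exactly the $n$ zeros in the left half-plane. It follows that $Q(s)=\nu^nQ_0(s/\nu)$, where $\nu=(2cK)^{1/(2n)}$ and $Q_0$ depends only on $n$.

The coefficient of $s^{n-1}$ in $Q$ is $\Gamma+ic$, and it is proportional to $\nu$. Its real part $\Gamma>0$ fixes $\nu$, and hence $Q$. The real and imaginary parts of the coefficients of $Q$ fix $P_1$, $c$ and $P_2$. Because each $P_k$ is monic, the relations $P_k-sP_{k+1}=b_kP_{k+2}$ then fix $b_1,b_2,\dots$ in turn. The zero is therefore unique.

Next let $\dot b$ lie in the kernel of the Jacobian of $\Phi_\gamma$ at this zero, where a dot denotes the directional derivative. Differentiating gives
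\[
\dot Q\tilde Q+Q\dot{\tilde Q}=i\eta
\]
for a real constant $\eta$, and $\deg\dot Q\le n-1$. The polynomial $T=nQ-sQ'$ also has degree at most $n-1$. By Eq.~(\ref{SQ}),
\[
T\tilde Q+Q\tilde T=(2n-s\partial_s)(Q\tilde Q)=4incK.
\]
For the real number $\tau=\eta/(4ncK)$, the difference $Y=\dot Q-\tau T$ thus satisfies $Y\tilde Q=-Q\tilde Y$. As $Q$ and $\tilde Q$ are coprime, $Q$ divides $Y$. Since $\deg Y<n$, we get $Y=0$.

The coefficients of $s^{n-1}$ in $\dot Q=\tau T$ give $i\dot c=\tau(\Gamma+ic)$. Hence $\tau=0$ and $\dot c=0$, and so $\dot P_1=\dot P_2=0$. Differentiating $P_k-sP_{k+1}=b_kP_{k+2}$ gives $\dot b_k=0$ and $\dot P_{k+2}=0$ successively. The Jacobian is nonsingular.

By the implicit function theorem, this solution continues smoothly to nearby decay rates. This proves the statement about small $\gamma_0$ in the main text.

\subsection*{C. Arbitrary decay rates}

Let $\gamma_k\ge0$ and $\gamma_n>0$. We show that $\Phi_\gamma$ has no zero on the boundary of $U_\gamma$. There are two cases.

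(i) If $C(b)=0$, Eq.~(\ref{Sflat}) implies $P_1=s^n$. But the coefficient of $s^{n-1}$ in $P_1$ is $\sum_k\gamma_k>0$.

(ii) If $b_k=0$, the chain breaks after level $k$, and $P_{k+1}$ divides both $P_1$ and $P_2$. By Eq.~(\ref{Sflat}) it divides $s^{2n}$, so $P_{k+1}=s^{n-k}$. But the coefficient of $s^{n-k-1}$ in $P_{k+1}$ is $\gamma_{k+1}+\dots+\gamma_n>0$.

We now use the homotopy invariance of the Brouwer degree \cite{Deimling} in the following form. Let $U\subset\mathbb R^d$ be open and bounded, and let $\Phi_t:\overline U\to\mathbb R^d$, $0\le t\le1$, be jointly continuous with no zeros on $\partial U$. If $\Phi_0$ is smooth and has exactly one zero, at which its Jacobian is nonsingular, then $\Phi_1$ has a zero in $U$.

Join $(0,\dots,0,\Gamma)$ to the given rates by a straight segment $\gamma(t)$. Along it, $\gamma_k(t)\ge0$ and $\gamma_n(t)>0$. The substitution $b=w\sum_k\gamma_k(t)^2$ identifies every $U_{\gamma(t)}$ with the fixed simplex $\{w_k>0,\ 2\sum_kw_k<1\}$. Parts A and B give the hypothesis at $t=0$, and (i) and (ii) exclude boundary zeros. Hence $\Phi_\gamma$ has a zero in $U_\gamma$, which proves Eq.~(\ref{flat}).

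\section*{IV. Peak positions and contrast}

\textit{First-order response.} Let $Z=1/\chi=s+\gamma_1+J_1^2P_3/P_2$. At a point satisfying Eq.~(\ref{flat}), $Z(0)=c$ and $\ln|Z(-i\delta)|$ has no $\delta^2$ term. Therefore
\[
\ln Z=\ln c+\alpha s+O(s^3),\qquad \chi=\frac1c\Big[1-\alpha s+\frac{\alpha^2s^2}2+O(s^3)\Big].
\]
Neither $P_2$ nor $P_3$ depends on $J_1$, so
\begin{equation}
\partial_\epsilon\ln Z\big|_{\epsilon=0}=\frac2{J_1}\big[1-(s+\gamma_1)\chi\big].
\end{equation}
The coefficient of $s^2$ in this expression is $\beta=\alpha(2-\gamma_1\alpha)/(cJ_1)$.

\textit{Positivity of $\beta$.} The function $c\chi$ is analytic on the closed right half-plane and vanishes at infinity. By Eq.~(\ref{flat}), $|c\chi|\le1$ on the imaginary axis. The maximum principle extends this bound to ${\rm Re}\,s\ge0$, and so $\alpha\ge0$. If $\alpha=0$, then $c\chi=1+as^m+\cdots$ with $a\ne0$ and $m\ge2$. Along some ray in the closed right half-plane $as^m$ is positive, which gives $|c\chi|>1$ near the origin. This contradiction shows that $\alpha>0$.

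Now let $x=M^{-1}|1\rangle$, so that $x_1=1/c$. The real part of $x^\dagger Mx=x_1^*$ gives
\[
1/c=\sum_k\gamma_k|x_k|^2\ge\gamma_1\|x\|^2,
\]
where we used that $\gamma_1$ is the smallest rate. Since $M$ is symmetric, $\alpha/c=-\chi'(0)=x^Tx\le\|x\|^2$. Thus $\gamma_1\alpha\le1$, and $\beta\ge\alpha/(cJ_1)>0$.

\textit{The doublet.} The function $y=\ln[S(\delta,\epsilon)/S(0,\epsilon)]$ is analytic in $v=\delta^2$ and $\epsilon$ near the origin. Equation~(\ref{flat}) gives $y(v,0)=-v^n/[2P_1(0)^2]+O(v^{n+1})$. Since $\ln S=-{\rm Re}\ln Z$ and $s^2=-v$, we also have $\partial_\epsilon\partial_vy(0,0)=\beta$. Therefore
\begin{equation}
\partial_vy=\epsilon A(v,\epsilon)-v^{n-1}B(v),\qquad A(0,0)=\beta,\qquad B(0)=\frac{n}{2P_1(0)^2},
\label{Sy}
\end{equation}
where $A$ and $B$ are analytic and positive near the origin.

For $\epsilon\le0$, $y$ decreases with $v$, and there is a single peak. For $\epsilon>0$, the implicit function theorem solves $\partial_vy=0$ as
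\[
\epsilon=\frac{n\,v^{n-1}}{2\beta P_1(0)^2}\,[1+O(v)].
\]
The right side is analytic and increasing for small $v>0$, so there is exactly one small positive root. At this root $\partial_vy$ changes from positive to negative. This proves Eq.~(\ref{split}). Integrating Eq.~(\ref{Sy}) up to the root proves Eq.~(\ref{contrast}). The two peaks are the global maxima of $S$ for small $\epsilon$, because the unperturbed global maximum is attained only at $\delta=0$ and $S$ decays at infinity uniformly in $\epsilon$.

\textit{Constants for a single lossy level.} Equation~(\ref{Sz}) gives $z_k(0)=1$ and $z_k'(0)=g_k-z_{k+1}'(0)$. Hence
\[
\alpha=\sum_{k=1}^n(-1)^{k-1}g_k=\frac{1+(-1)^{n-1}\cos2n\theta}{r\cos\theta}=\frac1{r\cos\theta},
\qquad \beta=\frac{4}{J_1r^2}.
\]
The numerator of $z$ has constant term 1 and leading coefficient $\prod_kg_k$, so $P_1(0)=1/\prod_kg_k$. The numbers $\pm\cos[(2k-1)\theta]$ are the zeros of the Chebyshev polynomial of degree $2n$, whose value at the origin gives $\prod_k4\cos^2[(2k-1)\theta]=2$. Thus $P_1(0)^2=r^{2n}/2$, and Eq.~(\ref{closed}) follows.

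\textit{Tuning errors.} Put $\delta=f_+\xi$. As $\epsilon\to0^+$,
\begin{equation}
\frac{y}{\beta\epsilon f_+^2}\longrightarrow\xi^2-\frac{\xi^{2n}}n,
\label{Snormal}
\end{equation}
together with its derivatives, uniformly for bounded $\xi$. The extrema $\xi=0,\pm1$ of the limit are nondegenerate. Errors of size $\eta$ in $J_k$ or $\gamma_k$ keep $y$ even and add an analytic term $O(\eta\delta^2)$. Detunings of size $\eta$ add an analytic term $O(\eta\delta)$. These terms disappear from Eq.~(\ref{Snormal}) if $\eta=o(\epsilon)$ and $\eta=o(\epsilon f_+/J_1)$, respectively. The leading peak positions and contrast are then unchanged.

\section*{V. Optimality and resolution threshold}

\textit{Bounds for any $n$-mode sensor.} The general response is
\[
S(\delta,\epsilon)=\big|d+\bm p^T(M-i\delta)^{-1}\bm q\big|.
\]
Here $M$ is now any $n\times n$ matrix whose eigenvalues have positive real parts. We assume that $M$, $\bm p$, $\bm q$ and $d$ are continuously differentiable in $\epsilon$. Let $S(\delta,0)$ be nonconstant, with a local maximum at $\delta_0$, and set $G=S^2$.

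The function $G(\delta,0)-G(\delta_0,0)$ is a nonzero polynomial of degree at most $2n$, divided by the positive polynomial $|\det(M-i\delta)|^2$. Its zero at $\delta_0$ therefore has order $m\le2n$. Since $\delta_0$ is a maximum, $m$ is even and the leading Taylor coefficient is negative. On a small fixed window around $\delta_0$, there are thus constants $a_1,a_2>0$ such that, for small $\epsilon$,
\begin{equation}
\partial_\delta^2G\le-a_1(\delta-\delta_0)^{m-2}+a_2|\epsilon|.
\label{Sconc}
\end{equation}
If $m=2$, $G$ remains strictly concave and the peak does not split.

Let $m\ge4$, and let $\delta_1<\delta_2$ be critical points in the window, at distance $L=\delta_2-\delta_1$. The integral of $\partial_\delta^2G$ between them vanishes, so
\[
a_2|\epsilon|L\ \ge\ a_1\int_{\delta_1}^{\delta_2}(\delta-\delta_0)^{m-2}\,d\delta\ \ge\ \frac{2a_1}{m-1}\Big(\frac L2\Big)^{m-1}.
\]
The last step holds because the integral is smallest when the interval is centered at $\delta_0$. Hence $L=O(|\epsilon|^{1/(m-2)})$.

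Integrating $\partial_\delta^2G\le a_2|\epsilon|$ from each endpoint gives $|\partial_\delta G|\le a_2|\epsilon|L$ on $[\delta_1,\delta_2]$. Since $G(\delta_0,0)>0$, the difference $D$ between the largest and smallest values of $\ln S$ on this interval is $O(|\epsilon|L^2)$. With $m\le2n$ we obtain
\begin{equation}
L=O\big(|\epsilon|^{1/(2n-2)}\big),\qquad D=O\big(|\epsilon|^{n/(n-1)}\big),
\label{Sopt}
\end{equation}
where the constants depend on the sensor. From Eq.~(\ref{Sconc}) onward we used only smoothness and the order $m$. Any smooth line with a quartic top, $m=4$, therefore has $D=O(\epsilon^2)$, even if it is a saturated steady-state line.

\textit{Resolution threshold.} Let the record be $h=\ln S+e$ on the window, with $|e(\delta)|\le\sigma$. We call a curve single-peaked if it is nondecreasing up to some point and nonincreasing afterward. Any record produced by a single-peaked line satisfies
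\[
\min\{h(f_+),h(f_-)\}-h(0)\le2\sigma.
\]
A doublet with $D>4\sigma$ violates this inequality for every allowed error, and is therefore resolved.

Conversely, let $D\le2\sigma$ on the interval between the outermost critical points. Clip $\ln S$ from above at its smallest value on that interval, and add $D/2$. The result is single-peaked and differs from $\ln S$ by at most $D/2\le\sigma$. It is thus an allowed record that shows no splitting.

For the atomic chain, these two statements and Eq.~(\ref{contrast}) place $\epsilon_{\min}$ between two constant multiples of $\sigma^{(n-1)/n}$ as $\sigma\to0$. For any other $n$-mode sensor, Eq.~(\ref{Sopt}) gives a lower bound of the same order. Finally, Eq.~(\ref{Sy}) gives $\partial_\epsilon(f_+-f_-)\simeq f_+/[(n-1)\epsilon]$. Evaluating this at $\epsilon_{\min}$ completes the proof of Eq.~(\ref{threshold}).

\end{document}
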